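\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{{\mathbf K}}
\renewcommand{\L}{{\mathbf L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{A simpler counterexample to Wegner's conjecture\\ on good covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Wegner from 1975 asserted that finite good covers in $\R^d$
have $d$-collapsible nerves. Tancer showed that it fails for every $d\ge2$. We
give a short proof of his theorem that needs no pictures.

The planar example comes from nine convex cones in $\R^3$, given by three
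formulas. The cones miss a point of the unit sphere, so stereographic
projection turns them into a good cover. Non-collapsibility follows, up to
symmetry, from five sample points and three empty intersections.
\end{abstract}

\section{Introduction}
Wegner~\cite{wegner75} showed in 1975 that intersection patterns of convex sets
in $\R^d$ have a combinatorial property called $d$-collapsibility, and he
expected the same of good covers. Tancer~\cite{tancer12} found a counterexample
in 2010. The aim of this note is to give one that is smaller and much easier to
verify. All collections of sets and all simplicial complexes below are finite.

\heading{Good covers.}
A collection of open subsets of $\R^d$ is a \emph{good cover} if each nonempty
intersection of one or more of its members is homeomorphic to an open $d$-ball.
Its union need not be all of $\R^d$.

\heading{$d$-representable complexes.}
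The subcollections that have a common point form a simplicial complex, the
\emph{nerve} of the collection. Complexes isomorphic to nerves of good covers
in $\R^d$ are called \emph{topologically $d$-representable}.

\heading{$d$-collapsible complexes.}
An \emph{elementary $d$-collapse} picks a face $\sigma$ that has at most $d$
vertices and lies in exactly one maximal face, and deletes all faces containing
$\sigma$. A complex is \emph{$d$-collapsible} if some sequence of such steps
deletes all of its faces. Wegner's theorem says that nerves of convex sets in
$\R^d$ are $d$-collapsible.

\begin{conjecture}[Wegner~\cite{wegner75}]
Topological $d$-representability implies $d$-collapsibility.
\end{conjecture}

We give a new, self-contained proof of the following result.

\begin{theorem}[Tancer~\cite{tancer12}]
\label{t:main}
For each $d\ge2$, some topologically $d$-representable complex fails to be
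$d$-collapsible.
\end{theorem}

Tancer's planar example consists of nineteen sets specified by a drawing. Its
non-convex members are handled by a homeomorphism shown in a second drawing,
and non-collapsibility is checked on nineteen types of edges of the nerve. The
new observation here is that Wegner's theorem already fails for \emph{convex}
sets on a sphere that leave a point uncovered. Such sets form a good cover
automatically, and everything else comes down to a few linear inequalities.

Two ideas are taken from~\cite{tancer12}, although none of its results is used.
One is to show that an edge cannot be collapsed by exhibiting two incompatible
triangles on it. We apply this test only within a chosen set of triangles, so
the nerve never has to be computed. The other is to raise the dimension by
suspension. We treat this step directly, without the lemma on joins
from~\cite{matousek-tancer09}.

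\heading{Additional background.}
Many Helly-type theorems follow from $d$-collapsibility. Often the weaker,
homological $d$-Leray property suffices, and nerves of good covers in $\R^d$ do
have that property. Theorem~\ref{t:main} explains why proofs by collapsing do
not transfer to good covers in the same way. See the
surveys~\cite{tancer-survey,patak-patakova26}. In contrast with our spherical
example, bounded sets that are convex with respect to the pseudolines of a
topological plane always have a $2$-collapsible
nerve~\cite[Section~5.2]{tancer-survey}.

\section{Planar case}
For $x=(x_1,x_2,x_3)\in\R^3$ write
$$
s=\frac{x_1+x_2+x_3}{30},\qquad m=\max(x_1,x_2,x_3).
$$
For $i=1,2,3$ define
\begin{align*}
A_i&:=\{x\in\R^3:\ x_i<0\},\\
B_i&:=\{x\in\R^3:\ m-25s<x_i<10s\},\\
C_i&:=\{x\in\R^3:\ 0<25s<x_i\}.
\end{align*}
Let $\L$ be the nerve of these nine sets. We prove that $\L$ settles the case
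$d=2$ of Theorem~\ref{t:main}.

\subsection{Topological representability}
\label{s:rep}
The condition $m-25s<x_i$ means that $x_j-25s<x_i$ for all $j$. So each of the
nine sets is an open convex cone, cut out by finitely many strict homogeneous
linear inequalities.

Let $Q$ be a nonempty intersection of some of the cones, and let $\ell>0$ be
one of its defining inequalities. Let $S^2$ be the unit sphere. The map
$x\mapsto x/\ell(x)$ is a homeomorphism from $Q\cap S^2$ onto
$Q\cap\{\ell=1\}$, a nonempty open convex subset of a plane. Hence $Q\cap S^2$
is homeomorphic to an open disc.

The point $p=(1,1,1)/\sqrt3$ satisfies $x_i=10s>0$ for all $i$, so it lies in
none of the cones. Intersect the cones with $S^2$ and apply the stereographic
projection $S^2\setminus\{p\}\to\R^2$. The result is a good cover in $\R^2$
with nerve $\L$.

\subsection{Non-collapsibility}
Call a nonempty set $\T$ of faces of a complex $\K$ a \emph{$d$-trap} if the
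following holds:
\begin{quote}
whenever a face with at most $d$ vertices lies in a member of $\T$, it lies in
two members of $\T$ whose union is not a face of $\K$.
\end{quote}

\begin{proposition}
\label{p:trap}
The complex $\L$ has a $2$-trap.
\end{proposition}

This suffices, because collapses cannot remove any member of a trap.

\begin{lemma}
\label{l:trap}
A complex $\K$ with a $d$-trap $\T$ is not $d$-collapsible.
\end{lemma}

\begin{proof}
Otherwise, consider the first elementary $d$-collapse that deletes a member of
$\T$. Its face $\sigma$ lies in that member, and hence in some
$\tau,\tau'\in\T$ with $\tau\cup\tau'\notin\K$. Both are still present before
this step, so both lie in the unique maximal face containing $\sigma$ at that
moment. Then $\tau\cup\tau'\in\K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trap}]
We write sets of vertices as words, and $(i,j,k)$ ranges over all permutations
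of $(1,2,3)$. Let $\T$ consist of the triples of the five types below. Each
triple is a face of $\L$, since its three cones contain the point written under
it. (The last four points have $s=1$.)
$$
\begin{array}{c|ccccc}
\text{triple}&A_iA_jA_k&A_iA_jC_k&A_iB_jC_k&B_iB_jC_k&A_iB_iB_j\\ \hline
(x_i,x_j,x_k)&(-1,-1,-1)&(-1,-1,32)&(-1,5,26)&(2,2,26)&(-1,9,22)
\end{array}
$$
The following are not faces of $\L$:
\begin{itemize}
\item $A_kC_k$, since $x_k>0$ on $C_k$;
\item $A_iB_iC_k$, since $x_i>x_k-25s>0$ on $B_i\cap C_k$;
\item $B_1B_2B_3$, since a common point would have $x_1+x_2+x_3<30s$.
\end{itemize}
The next table lists every pair contained in a member of $\T$. Adding either of
the vertices $u,v$ to the pair gives a member of $\T$, while adding both gives
a set containing the indicated non-face.
$$
\begin{array}{c|c|c}
\text{pair}&u,\ v&\text{non-face}\\ \hline
A_iA_j&A_k,\ C_k&A_kC_k\\
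A_iB_j&B_i,\ C_k&A_iB_iC_k\\
B_iB_j&A_i,\ C_k&A_iB_iC_k\\
A_jC_k\text{ or }B_jC_k&A_i,\ B_i&A_iB_iC_k\\
A_iB_i&B_j,\ B_k&B_1B_2B_3
\end{array}
$$
Any smaller subset of a member of $\T$ lies in one of these pairs. Thus $\T$ is
a $2$-trap.
\end{proof}

\subsection{Geometry of the example}
This subsection is only an explanation and is not used in the proof.

In the plane $s=1$, the inequalities $x_1,x_2,x_3\ge0$ define a triangle. There
$A_i$ is the half-plane beyond the $i$th side, and $C_k$ is a half-plane
cutting off the $k$th corner. The set $B_i$ runs along the $i$th side and
reaches into $A_i$, but not near the corners. The centre of the triangle is
uncovered.

All triples of $\T$ except $A_1A_2A_3$ already meet in this plane. By Wegner's
theorem they cannot form a trap on their own. However, the second table shows
that the only weak spots are the three pairs $A_iA_j$. On the sphere the
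half-planes $A_i$ extend to hemispheres, and these meet at $-p$. That one extra
triple protects all three pairs, while the centre $p$ stays uncovered.

\section{Higher dimensions}
The dimension is raised by adding two disjoint half-spaces, which replaces the
nerve by its suspension.

\begin{lemma}
\label{l:lift}
If the nerve of a good cover $\G$ in $\R^d$ has a $d$-trap $\T$, then the nerve
of some good cover in $\R^{d+1}$ has a $(d+1)$-trap.
\end{lemma}

\begin{proof}
Replace each $G\in\G$ by $G\times\R$, which does not change the nerve, and add
$H^+=\R^d\times(0,\infty)$ and $H^-=\R^d\times(-\infty,0)$. Every nonempty
intersection is the product of an open interval and a set homeomorphic to an
open $d$-ball, so this is a good cover.

We claim that the faces $\tau\cup\{H\}$, with $\tau\in\T$ and
$H\in\{H^+,H^-\}$, form a $(d+1)$-trap. Let $\sigma\subseteq\tau\cup\{H\}$ have
at most $d+1$ vertices. If $H\notin\sigma$, then $\sigma$ lies in both
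$\tau\cup\{H^+\}$ and $\tau\cup\{H^-\}$, whose union is not a face. If
$H\in\sigma$, then $\sigma\setminus\{H\}$ has at most $d$ vertices, so it lies
in two members of $\T$ whose union is not a face. Adding $H$ to both gives the
two faces required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Section~\ref{s:rep} and Proposition~\ref{p:trap} give a good cover in $\R^2$
whose nerve has a $2$-trap. Applying Lemma~\ref{l:lift} $d-2$ times gives a
good cover in $\R^d$ whose nerve has a $d$-trap. By Lemma~\ref{l:trap}, this
nerve is not $d$-collapsible.
\end{proof}

\section{Conclusion}
A complex of dimension less than $d$ is always $d$-collapsible, as its maximal
faces can be deleted one at a time. Our examples, which have $2d+5$ vertices,
turn out to have the least possible dimension.

\begin{proposition}
The nerve of the good cover in $\R^d$ constructed above has dimension $d$.
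\end{proposition}

\begin{proof}
Each use of Lemma~\ref{l:lift} raises the dimension by one, so it is enough to
show that no point $x$ lies in four of the nine cones.

If $x$ lies in some $C_k$, then for each $i$ it lies in at most one of
$A_i,B_i,C_i$. This follows from the non-faces listed above and from
$B_i\cap C_i=\emptyset$. If $x$ lies in no $C_k$ but in some $B_i$, then
$25s>m-x_i\ge0$. Two negative coordinates would force the third above $30s$ and
put $x$ in some $C_k$. So $x$ lies in at most one of $A_1,A_2,A_3$, and it lies
in at most two of $B_1,B_2,B_3$. In the remaining case only $A_1,A_2,A_3$ can
contain $x$.
\end{proof}

Tancer~\cite{tancer12} also asked whether all topologically $d$-representable
complexes are $d'$-collapsible for some $d'$ depending only on $d$. We do not
answer this. A negative answer would need sets other than convex ones on the
$d$-sphere, since nerves of convex cones in $\R^{d+1}$ are $(d+1)$-collapsible
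by Wegner's theorem.

\end{document}
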